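\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{fullpage}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\comp}{comp}
\allowdisplaybreaks

\begin{document}

\title{\bfseries On the second-order term of the difference between connected domination number and domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
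\maketitle

\begin{abstract}
Let $M(n,k)$ be the largest difference between the connected domination number $\gamma_c$ and the domination number $\gamma$ of a connected graph with $n$ vertices and minimum degree at least $k$. Put $\nu=\frac{n}{k+1}$, $\lambda=\log\frac{\nu}{\nu-1}$ and $L=\log\log(k+1)$. Answering a question of Alon, Li and Zhou showed that $M(n,k)=\frac{L}{\lambda}+o(\nu L)$. We prove that, for all large $k$ and all $n>k+1$,
\[
\frac{L-\log L-\log\log L}{\lambda}-13\nu\le M(n,k)\le
\min\left\{\frac{L}{\lambda}+4\nu,\ \nu\Bigl(L-\frac{\log\log L}{20}\Bigr)\right\}.
\]
This gives $M(n,k)$ asymptotically whenever it tends to infinity with $k$. The first upper bound is attained up to an additive constant when $\frac{n}{n-k-1}$ is an integer. The second shows that Alon's upper bound is never tight up to $O(\frac nk)$ as $k\to\infty$. It rests on an improvement of the Johnson--Lov\'asz--Stein bound for transversals by an unbounded additive term, which also yields
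$\gamma_c\le\frac{n}{k+1}\bigl(\log(k+1)-\frac1{20}\log\log\log(k+1)\bigr)$.

\smallskip
\noindent\textbf{Keywords:} domination number, connected domination number, minimum degree, transversal number, probabilistic method

\noindent\textbf{2020 Mathematics Subject Classification:} 05C69, 05D40, 05D15, 05C35
\end{abstract}

\section{Introduction}

We consider finite simple graphs. We write $\delta(G)$ for the minimum degree of a graph $G$, $N_G[v]$ for the closed neighborhood of a vertex $v$, and $\comp(S)$ for the number of components of the induced subgraph $G[S]$. A set $S\subseteq V(G)$ is dominating if it meets every closed neighborhood, and it is a connected dominating set if in addition $\comp(S)=1$. For connected $G$, the least sizes of such sets are the domination number $\gamma(G)$ and the connected domination number $\gamma_c(G)$. The latter goes back to Sampathkumar and Walikar \cite{SaWa}. Throughout, $\log$ denotes the natural logarithm and $[N]=\{1,\ldots,N\}$.

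A set system $\cF$ on a finite set $\Omega$ is a finite family of nonempty subsets of $\Omega$, where repeated sets count as different members. The degree $d_{\cF}(y)$ of $y\in\Omega$ is the number of members containing $y$. A transversal is a set meeting every member, and $\tau(\cF)$ is the least size of a transversal. The fractional transversal number $\tau^*(\cF)$ is the least total weight of a nonnegative weighting of $\Omega$ in which every member has weight at least $1$. For $X\subseteq\Omega$, the members disjoint from $X$ form a set system denoted by $\cF_X$.

Let $M(n,k)$ be the largest value of $\gamma_c(G)-\gamma(G)$ over connected graphs $G$ of order $n$ with $\delta(G)\ge k$. Since $M(k+1,k)=0$, we take $n>k+1$ and put
\[
\nu=\frac{n}{k+1},\qquad
\lambda=\log\frac{\nu}{\nu-1}=\log\frac{n}{n-k-1},\qquad
L=\log\log(k+1).
\]
The inequalities $\frac{t}{1+t}<\log(1+t)<t$, with $t=\frac1{\nu-1}$, give
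\begin{equation}\label{eq:lambda}
\nu-1<\frac1\lambda<\nu .
\end{equation}

\begin{theorem}[Alon \cite{Alon2023}]\label{thm:alon}
If $n>k>1$, then
\[
2\lfloor\nu\rfloor-O(1)\le M(n,k)<\nu\bigl(\log\lceil\log(k+1)\rceil+3\bigr).
\]
\end{theorem}

Alon asked for the value of $M(n,k)$, and in particular whether the factor $\log\log(k+1)$ is needed. Li and Zhou recently showed that it is.

\begin{theorem}[Li and Zhou \cite{LiZhou}]\label{thm:lizhou}
As $k\to\infty$, uniformly in $n>k+1$,
\[
M(n,k)=\frac{L}{\lambda}+o(\nu L).
\]
\end{theorem}

Two questions remain. When $\nu\to1$, the error term in Theorem~\ref{thm:lizhou} swallows the main term, so the order of $M(n,k)$ is not determined. For larger $\nu$, the upper bounds of \cite{Alon2023,LiZhou} suggest the sharper formula
\begin{equation}\label{eq:guess}
M(n,k)=\frac L\lambda+O(\nu).
\end{equation}
We settle the first question. We also show that \eqref{eq:guess} holds for infinitely many fixed values of $\nu$, but fails in general. Our main results follow.

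\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that, for all $k\ge k_0$ and $n>k+1$,
\[
\frac{L-\log L-\log\log L}{\lambda}-13\nu\le M(n,k)\le
\min\left\{\frac{L}{\lambda}+4\nu,\ \nu\Bigl(L-\frac{\log\log L}{20}\Bigr)\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:integer}
There is an integer $k_0$ such that, if $k\ge k_0$, $n>k+1$ and $q=\frac{n}{n-k-1}$ is an integer, then
\[
\bigl|M(n,k)-\log_q\log(k+1)\bigr|\le 8 .
\]
\end{theorem}

For example, $M(2k+2,k)=\log_2\log k+O(1)$.

\begin{corollary}\label{cor:ranges}
The following hold for all sufficiently large $k$ and all $n>k+1$, with absolute implied constants.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $M(n,k)=\bigl(1+O(\frac{\log L}{L})\bigr)\frac L\lambda+O(1)$. In particular, $M(n,k)\sim\frac L\lambda$ whenever $k\to\infty$ and either side tends to infinity.
\item If $\nu\ge L$, then
\[
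\frac{\log\log L}{20}\le L-\frac{M(n,k)}{\nu}\le\log L+\log\log L+14 .
\]
In particular, \eqref{eq:guess} fails in this range.
\end{enumerate}
\end{corollary}

We do not determine the exact order of the second term in (ii): it lies between $\log\log L$ and $\log L$. We have not optimized the constants.

The second upper bound in Theorem~\ref{thm:main} comes from the next theorem, which concerns arbitrary uniform set systems.

\begin{theorem}\label{thm:sample}
There is a constant $D_0$ with the following property. Let $D\ge D_0$, let $\cF$ be a system of $b$-element subsets of $\Omega$, put $\nu=|\Omega|/b$, and suppose that $|\cF|\le\nu D$. Let $X$ contain each element of $\Omega$ independently with probability $1-e^{-s/b}$, where
\[
s=\log D-\frac{1}{18}\log\log\log D .
\]
Then $\E\,\tau(\cF_X)\le46\nu$.
\end{theorem}

Here $X$ may miss $\nu(\log\log D)^{1/18}$ members on average, so the usual greedy bound gives only $\E\,\tau(\cF_X)=O(\nu\log\log\log D)$. The saving improves two classical estimates.

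\begin{corollary}\label{cor:classical}
Let $k$ and $\Delta$ be sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Every connected graph $G$ of order $n$ with $\delta(G)\ge k$ satisfies
\[
\gamma(G)\le\gamma_c(G)\le\frac{n}{k+1}\Bigl(\log(k+1)-\frac{1}{20}\log\log\log(k+1)\Bigr).
\]
\item Every set system $\cF$ of maximum degree at most $\Delta$ satisfies
\[
\tau(\cF)\le\Bigl(\log\Delta-\frac1{20}\log\log\log\Delta\Bigr)\tau^*(\cF).
\]
\end{enumerate}
\end{corollary}

Part (i) should be compared with Alon's bound $\gamma_c(G)\le\frac{n}{k+1}(\log(k+1)+4)-2$ from \cite{Alon2023}, which sharpened a result of Caro, West and Yuster \cite{CaroWestYuster}. Part (ii) should be compared with the bound $\tau\le(1+\log\Delta)\tau^*$ of Johnson \cite{Johnson}, Lov\'asz \cite{Lovasz} and Stein \cite{Stein}. As far as we know, for large $\Delta$ the factor $1+\log\Delta$ had been improved only by additive constants, while examples of de A.~Moreira and Kohayakawa show that it cannot be reduced below $\log\Delta-12\log\log\Delta$; see \cite{BergerHolzman} for an account.

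Several ingredients come from earlier work. The first upper bound in Theorem~\ref{thm:main} is Alon's merging argument, in the form used by Li and Zhou, stopped earlier. Encoding a set system by a central clique with satellites is the idea of Li and Zhou \cite{LiZhou}. We replace their satellite cliques by stars, which reduces the loss in the encoding to $\nu+1$. The set systems that we encode are of standard types: random ones, as in \cite{Alon1990}, and complements of hyperplanes, as in \cite{GKP}. The proof of Theorem~\ref{thm:sample} is guided by the fact that small codegrees permit nearly perfect covers \cite{FranklRodl}, and its counting step follows the pattern of the transference arguments in \cite{GreenTao,ConlonGowers}. We do not use any result of these last three papers.

\section{Proof of the upper bounds in Theorem \ref{thm:main}}

We need two standard facts; see \cite{AlonSpencer} for the first and \cite{Alon2023,LiZhou} for the second.

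\begin{lemma}\label{lem:domination}
If $G$ has order $n$ and $\delta(G)\ge k$, then $\gamma(G)\le\nu(\log(k+1)+1)$.
\end{lemma}

\begin{lemma}\label{lem:connect}
Every dominating set $S$ of a connected graph is contained in a connected dominating set of size at most $|S|+2(\comp(S)-1)$.
\end{lemma}

The next proposition is deduced from Theorem~\ref{thm:sample}, whose proof is in Section~\ref{sec:prob}.

\begin{proposition}\label{prop:few-components}
Let $G$ have order $n$ and $\delta(G)\ge k$, let $D\ge D_0$, and let $U\subseteq V(G)$ satisfy $|U|\le\nu D$. Then some set $W\subseteq V(G)$ meets $N_G[u]$ for every $u\in U$ and satisfies
\[
|W|+2\comp(W)\le\nu\Bigl(\log D-\frac1{18}\log\log\log D+140\Bigr).
\]
\end{proposition}

\begin{proof}
Let $b=k+1$ and choose a $b$-element subset of $N_G[u]$ for each $u\in U$. These sets form a system $\cF$ on $V(G)$. Give the vertices independent uniform labels from $[0,1]$, and let $X$ consist of the vertices with label at most $1-e^{-s/b}$, where $s$ is as in Theorem~\ref{thm:sample}. Then $\E|X|\le\nu s$.

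We count the components of $G[X]$ by the Caro--Wei argument. In each component, the vertex with the least label has a smaller label than all its neighbors in $G$. A given vertex has this property with probability at most $\frac1{k+1}$. Hence $\E\comp(X)\le\nu$.

Let $Y$ be a minimum transversal of $\cF_X$ and put $W=X\cup Y$. Then $W$ meets every member of $\cF$, and Theorem~\ref{thm:sample} gives
\[
\E\bigl(|W|+2\comp(W)\bigr)\le\E\bigl(|X|+2\comp(X)+3|Y|\bigr)\le\nu(s+2+138).
\]
Some outcome satisfies the required bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Let $G$ be connected of order $n$ with $\delta(G)\ge k$, and let $S$ be a minimum dominating set. By Lemma~\ref{lem:domination}, $|S|\le\nu(e^L+1)$.

For the first bound we enlarge $S$ one vertex at a time. Suppose that the current set has $x>2\nu$ components, and pick one vertex from each. By averaging, some vertex lies in at least $\frac x\nu>2$ of their closed neighborhoods. It is not in the current set, and adding it leaves $x'\le x-\frac x\nu+1$ components. Thus $x'-\nu\le e^{-\lambda}(x-\nu)$. Initially $x-\nu\le\nu e^L$, so we reach $x\le2\nu$ within $\lceil L/\lambda\rceil$ steps. By Lemma~\ref{lem:connect},
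\[
\gamma_c(G)-\gamma(G)\le\Bigl\lceil\frac L\lambda\Bigr\rceil+2(2\nu-1)\le\frac L\lambda+4\nu .
\]

For the second bound, apply Proposition~\ref{prop:few-components} with $U=S$ and $D=e^L+1$. The set $S\cup W$ is dominating. Each of its components contains a vertex of $W$, so $\comp(S\cup W)\le\comp(W)$. Since $L\le\log D\le L+1$, Lemma~\ref{lem:connect} gives
\[
\gamma_c(G)-\gamma(G)\le|W|+2\comp(W)\le\nu\Bigl(L-\frac{\log\log L}{18}+141\Bigr).
\]
For large $k$ this is at most $\nu\bigl(L-\frac1{20}\log\log L\bigr)$.
\end{proof}

\section{Two probabilistic ingredients}\label{sec:prob}

In this section all set systems consist of $b$-element subsets of $\Omega$, and $\nu=|\Omega|/b$. A \emph{sample of length $s$} is a random set containing each element of $\Omega$ independently with probability $1-e^{-s/b}$. The union of independent samples is a sample, and their lengths add. If $X$ is a sample of length $s$ and $|B|=b$, then $\E|X\cap B|\le s$, and every function $\varphi$ on the subsets of $\Omega$ satisfies
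\begin{equation}\label{eq:palm}
\E\bigl[\one_{\{X\cap B=\emptyset\}}\,\varphi(X)\bigr]=e^{-s}\,\E\,\varphi(X\setminus B).
\end{equation}
Indeed, $X\cap B$ and $X\setminus B$ are independent, and $\Pr(X\cap B=\emptyset)=e^{-s}$.

We also use a simple reduction. For every system $\cF$ and every $\Delta>0$, there is a set $Y$ such that
\begin{equation}\label{eq:greedy}
|Y|\le\frac{|\cF|}{\Delta}\quad\text{and}\quad\cF_Y\text{ has maximum degree at most }\Delta .
\end{equation}
To find $Y$, repeatedly select an element lying in more than $\Delta$ of the remaining members and discard those members.

For $\ell\ge1$, call two members $B,B'$ \emph{$\ell$-close} if $|B\cap B'|\ge b/\ell$. In particular, each member is $\ell$-close to itself. Let $\pi_\ell(\cF,y)$ be the number of ordered pairs of $\ell$-close members of $\cF$ that both contain $y$.

Our first lemma finds a time at which the members missed by a sample include few close pairs. The reason is that close pairs make degrees fluctuate, whereas a nonnegative martingale cannot fluctuate on every one of many intervals.

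\begin{lemma}\label{lem:window}
Let $|\cF|\le\nu D$, and let $0\le s_0<s_1<\cdots<s_J$ with $J\ge1$ and $s_j-s_{j-1}\ge1$ for all $j\in[J]$. Then the following holds for some $j\in[J]$. Put $\ell=s_j-s_{j-1}$ and $\Delta=De^{-s_j}$. If $X$ is a sample of length $s_j$ and $y$ is an independent uniform element of $\Omega$, then
\[
\E\min\left\{1,\frac{\pi_\ell(\cF_X,y)}{\Delta^2}\right\}\le\frac{19}{\sqrt J}.
\]
\end{lemma}

\begin{proof}
Let $R=\sqrt J$. Let $X_0$ be a sample of length $s_0$, and obtain $X_j$ from $X_{j-1}$ by taking the union with an independent sample of length $s_j-s_{j-1}$. Define
\[
V_j=\frac{d_{\cF_{X_j}}(y)}{RDe^{-s_j}} .
\]
Then $\E[V_j\mid y,X_{j-1}]=V_{j-1}$ and $\E V_j=\frac{|\cF|}{\nu RD}\le\frac1R$. By Jensen's inequality, the numbers $\E e^{-V_j}$ are nondecreasing and lie in $[1-\frac1R,1]$. We may therefore fix $j\in[J]$ with
\begin{equation}\label{eq:increment}
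\E e^{-V_j}-\E e^{-V_{j-1}}\le\frac1{RJ}.
\end{equation}

Condition on $y$ and $X_{j-1}$, and denote the conditional expectation by $\E'$. Write $X_j=X_{j-1}\cup Z$, where $Z$ is a sample of length $\ell$. Let $\cL$ consist of the members of $\cF_{X_{j-1}}$ containing $y$. For $Z'\subseteq\Omega$ and $B\in\cL$, put $V(Z')=\frac{|\cL_{Z'}|}{R\Delta}$, and let $\rho_B(Z')$ be the number of members of $\cL_{Z'}$ that are $\ell$-close to $B$. Then
\[
V_{j-1}=\frac{e^{-\ell}|\cL|}{R\Delta},\qquad V_j=V(Z),\qquad
\pi:=\pi_\ell(\cF_{X_j},y)=\sum_{B\in\cL_Z}\rho_B(Z).
\]

Fix $B\in\cL$. Given $Z\setminus B$, each member counted by $\rho_B(Z\setminus B)$ meets $Z\cap B$ with probability at least $1-e^{-1}>\frac12$. So the conditional mean of $V(Z\setminus B)-V(Z)$ is at least $\frac{\rho_B(Z\setminus B)}{2R\Delta}$. Using $e^{-u}-e^{-v}\ge e^{-v}(v-u)$, we obtain
\[
\E'e^{-V(Z)}-\E'e^{-V(Z\setminus B)}\ge\frac1{2R\Delta}\,\E'\bigl[e^{-V(Z\setminus B)}\rho_B(Z\setminus B)\bigr].
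\]
Multiply by $\frac{e^{-\ell}}{R\Delta}$, apply \eqref{eq:palm} to the two terms involving $Z\setminus B$, and sum over $B\in\cL$. This gives
\begin{equation}\label{eq:covariance}
\E'\bigl[(V_{j-1}-V_j)e^{-V_j}\bigr]\ge\frac{1}{2R^2\Delta^2}\,\E'\bigl[e^{-V_j}\pi\bigr].
\end{equation}

Put $z=V_{j-1}-V_j$, so that $\E'z=0$. For $z\le1$ we have $z(e^z-1)\le3(e^z-1-z)$. Indeed, the right side minus the left side vanishes at $0$ together with its derivative, and its second derivative is $(1-z)e^z\ge0$. Hence, if $V_{j-1}\le1$, the left side of \eqref{eq:covariance} equals
\[
e^{-V_{j-1}}\,\E'\bigl[z(e^z-1)\bigr]\le3e^{-V_{j-1}}\,\E'\bigl[e^z-1-z\bigr]
=3\bigl(\E'e^{-V_j}-e^{-V_{j-1}}\bigr).
\]
The last expression is nonnegative whatever the value of $V_{j-1}$. Averaging over $y$ and $X_{j-1}$ and using \eqref{eq:increment}, we get
\[
\E\Bigl[\one_{\{V_{j-1}\le1,\ V_j\le1\}}\,\frac{\pi}{\Delta^2}\Bigr]\le\frac{6eR^2}{RJ}=\frac{6e}{R}.
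\]
By Markov's inequality, the event in the indicator fails with probability at most $\frac2R$. Since $6e+2<19$, the lemma follows.
\end{proof}

The second lemma says that a system with few close pairs can be thinned to average degree at most $m$ and then finished with $O(\nu)$ elements, rather than $O(\nu\log m)$.

\begin{lemma}\label{lem:finish}
Let $m\ge3$ be an integer, let $H=m^{4m^2}$, let $T\ge\log m$, and put $\Delta=e^T$. Suppose that $\cF$ has maximum degree at most $\Delta$, and let
\[
\theta=\frac1{|\Omega|}\sum_{y\in\Omega}\frac{\pi_{HT}(\cF,y)}{\Delta^2}.
\]
If $X$ is a sample of length $T-\log m$, then $\E\,\tau(\cF_X)\le(7+2m^7\theta)\nu$.
\end{lemma}

\begin{proof}
In this proof ``close'' means $HT$-close, and $K=m^2$. The degree bound gives $|\cF|\le\nu\Delta$. The sample $X$ misses a given member with probability $\frac m\Delta$, so $\E|\cF_X|\le\nu m$. Our aim is to show that every subsystem of $\cF_X$ of maximum degree at most $m$ is small. We do so through a fractional relaxation that changes little when $X$ changes.

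\medskip\noindent\emph{Step 1: a stable weighting.}
For $Z\subseteq\Omega$, let $P(Z)$ be the set of vectors $a\in[0,1]^{\cF}$ such that $a_B=0$ whenever $B\cap Z\ne\emptyset$, and $\sum_{B\ni y}a_B\le m$ for all $y\in\Omega$. This set is nonempty, compact and convex. Let $a(Z)$ be its point nearest to the all-ones vector $\one$ in the Euclidean norm. Equivalently, $a(Z)$ maximizes
\[
Q(a)=\sum_{B\in\cF}(2a_B-a_B^2)=\|\one\|^2-\|\one-a\|^2
\]
over $P(Z)$. We claim that
\begin{equation}\label{eq:stable}
\|a(Z)-a(Z')\|^2\le2m|Z'\setminus Z|\qquad\text{whenever }Z\subseteq Z'.
\end{equation}
Since $a(Z')\in P(Z)$, the nearest point property gives $\langle\one-a(Z),a(Z')-a(Z)\rangle\le0$. Therefore $\|a(Z)-a(Z')\|^2\le Q(a(Z))-Q(a(Z'))$. Now set to zero those coordinates of $a(Z)$ whose members meet $Z'\setminus Z$. The resulting vector lies in $P(Z')$, and $Q$ has decreased by at most $2m|Z'\setminus Z|$. This proves \eqref{eq:stable}.

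Define
\[
f_B(Z)=\max\Bigl\{a_B(Z)-\frac1m,\,0\Bigr\},\qquad g_B(Z)=f_B(Z\setminus B).
\]
Both take values in $[0,1]$. For all $y$ and $Z$,
\begin{equation}\label{eq:bounded}
\sum_{B\ni y}\frac{f_B(Z)}{m}\le1,\qquad
\sum_{B\ni y}\frac{g_B(Z)}{\Delta}\le1,\qquad
\bigl|\{B\ni y:f_B(Z)>0\}\bigr|<K .
\end{equation}

\medskip\noindent\emph{Step 2: members that are not close interact weakly.}
Fix $B\in\cF$. Let $\cN(B)$ be the set of members that are not close to $B$, and put $w(B,B')=|B\cap B'|/b$ and $\eta=2\sqrt{m/H}$. We claim that, for both $u=f/m$ and $u=g/\Delta$,
\begin{equation}\label{eq:influence}
\E\sum_{B'\in\cN(B)}w(B,B')\,\bigl|u_{B'}(X\setminus B)-u_{B'}(X)\bigr|\le\eta .
\end{equation}

First let $u=f/m$. Only members $B'$ with $f_{B'}(X)>0$ or $f_{B'}(X\setminus B)>0$ contribute. By \eqref{eq:bounded}, each element of $B$ lies in fewer than $2K$ of them, so their values $w(B,B')$ sum to at most $2K$. Each of these values is less than $\frac1{HT}$, so their squares sum to at most $\frac{2K}{HT}$. By the Cauchy--Schwarz inequality and \eqref{eq:stable}, the sum in \eqref{eq:influence} is at most
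\[
\frac1m\sqrt{\frac{2K}{HT}}\,\sqrt{2m|X\cap B|}=\eta\sqrt{\frac{|X\cap B|}{T}} .
\]
Since $\E|X\cap B|\le T$, the claim follows in this case.

Now let $u=g/\Delta$, and put $\varphi(Z)=|f_{B'}(Z\setminus B)-f_{B'}(Z)|$. By \eqref{eq:palm} applied to $B'$,
\[
\E\bigl|g_{B'}(X\setminus B)-g_{B'}(X)\bigr|=\E\,\varphi(X\setminus B')
=\frac\Delta m\,\E\bigl[\one_{\{X\cap B'=\emptyset\}}\varphi(X)\bigr]\le\frac\Delta m\,\E\,\varphi(X).
\]
So this case follows from the first.

\medskip\noindent\emph{Step 3: counting tuples.}
Let $\cT_y$ be the set of $K$-tuples $(B_1,\ldots,B_K)$ of members containing $y$ such that $B_i$ and $B_{i'}$ are not close for any $i\ne i'$. The entries of such a tuple are distinct. For $0\le j\le K$, let
\[
\Lambda_j=\frac1{|\Omega|}\sum_{y\in\Omega}\E\sum_{(B_1,\ldots,B_K)\in\cT_y}\ 
\prod_{i\le j}\frac{f_{B_i}(X)}{m}\prod_{i>j}\frac{g_{B_i}(X)}{\Delta}.
\]
The last inequality in \eqref{eq:bounded} shows that $\Lambda_K=0$.

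Fix $j\in[K]$. Put $u^i=f/m$ for $i<j$ and $u^i=g/\Delta$ for $i>j$, and define
\[
h_B(Z)=\frac1{|\Omega|}\sum_{y\in B}\ \sum_{\substack{(B_1,\ldots,B_K)\in\cT_y\\ B_j=B}}\ \prod_{i\ne j}u^i_{B_i}(Z).
\]
Since $f_B(X)=0$ unless $X\cap B=\emptyset$, identity \eqref{eq:palm} gives
\[
\Lambda_j=\frac1m\sum_{B\in\cF}\E\bigl[f_B(X)h_B(X)\bigr]=\frac1\Delta\sum_{B\in\cF}\E\bigl[g_B(X)h_B(X\setminus B)\bigr],
\]
while
\[
\Lambda_{j-1}=\frac1\Delta\sum_{B\in\cF}\E\bigl[g_B(X)h_B(X)\bigr].
\]
In each product defining $h_B$, change $X$ to $X\setminus B$ one factor at a time. When the $i$th factor is changed, we have $B_i\in\cN(B)$, and by \eqref{eq:bounded} each other factor sums to at most $1$ over the members containing $y$. Hence
\[
|h_B(X\setminus B)-h_B(X)|\le\frac1\nu\sum_{i\ne j}\ \sum_{B'\in\cN(B)}w(B,B')\,\bigl|u^i_{B'}(X\setminus B)-u^i_{B'}(X)\bigr| .
\]
By \eqref{eq:influence}, the right side has mean at most $K\eta/\nu$. As $g_B\le1$ and $|\cF|\le\nu\Delta$, it follows that $|\Lambda_j-\Lambda_{j-1}|\le K\eta$. Summing over $j$ yields
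\begin{equation}\label{eq:Lambda0}
\Lambda_0\le K^2\eta=2m^{9/2-2K}.
\end{equation}

\medskip\noindent\emph{Step 4: the total weight is small.}
Let $y$ be uniform in $\Omega$ and independent of $X$, and put $\bar g=\frac1\Delta\sum_{B\ni y}g_B(X)\in[0,1]$. Discarding from all $K$-tuples through $y$ those with a close pair, we see that
\[
\sum_{(B_1,\ldots,B_K)\in\cT_y}\ \prod_{i=1}^K\frac{g_{B_i}(X)}{\Delta}
\ge\bar g^K-\binom K2\bar g^{K-2}\,\frac{\pi_{HT}(\cF,y)}{\Delta^2}.
\]
If $\bar g\ge\frac1m$ and $\pi_{HT}(\cF,y)\le m^{-6}\Delta^2$, the right side is at least $\frac12m^{-K}$. The left side is nonnegative and has mean $\Lambda_0$. By Markov's inequality and \eqref{eq:Lambda0},
\[
\Pr\Bigl(\bar g\ge\frac1m\Bigr)\le m^6\theta+2m^K\Lambda_0\le m^6\theta+4m^{9/2-K}\le m^6\theta+\frac1m .
\]
Thus $\E\bar g\le\frac2m+m^6\theta$. Another use of \eqref{eq:palm} gives
\[
\E\sum_{B\in\cF}f_B(X)=\frac m\Delta\,\E\sum_{B\in\cF}g_B(X)=\nu m\,\E\bar g\le(2+m^7\theta)\nu .
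\]
Since $a(X)$ is supported on $\cF_X$ and $a_B\le f_B+\frac1m$, we conclude that
\[
\E\sum_{B\in\cF}a_B(X)\le(2+m^7\theta)\nu+\frac{\E|\cF_X|}{m}\le(3+m^7\theta)\nu .
\]

Finally, use \eqref{eq:greedy} to choose $Y$ with $|Y|\le|\cF_X|/m$ such that $\cF_{X\cup Y}$ has maximum degree at most $m$. The indicator vector of $\cF_{X\cup Y}$ lies in $P(X)$, and $Q$ takes the value $|\cF_{X\cup Y}|$ on it. Hence $|\cF_{X\cup Y}|\le Q(a(X))\le2\sum_Ba_B(X)$, and
\[
\E\,\tau(\cF_X)\le\E|Y|+\E|\cF_{X\cup Y}|\le\nu+2(3+m^7\theta)\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Let
\[
m=\bigl\lceil(\log\log D)^{1/18}\bigr\rceil,\qquad H=m^{4m^2},\qquad J=m^{14}.
\]
Enlarging $X$ cannot increase $\tau(\cF_X)$, so it suffices to treat a sample of length $\log D-\log m$. For large $D$ we have $m\ge3$ and
\[
J\log(H+1)\le5m^{16}\log m\le m^{17}\le\tfrac12\log\log D .
\]
For $0\le j\le J$, put $T_j=(H+1)^{-j}\log D$ and $s_j=\log D-T_j$. Then $T_j\ge\sqrt{\log D}\ge\log m$, and $s_j-s_{j-1}=HT_j\ge1$ for $j\in[J]$. Take the index $j$ supplied by Lemma~\ref{lem:window}, and put $T=T_j$ and $\Delta=De^{-s_j}=e^T$.

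Write $X=X'\cup X''$, where $X'$ and $X''$ are independent samples of lengths $s_j$ and $T-\log m$. By \eqref{eq:greedy}, there is a set $Y$, depending only on $X'$, such that $|Y|\le|\cF_{X'}|/\Delta$ and $\cG=\cF_{X'\cup Y}$ has maximum degree at most $\Delta$. Then $\E|Y|\le\nu$. For every $y$,
\[
\pi_{HT}(\cG,y)\le\min\{\Delta^2,\pi_{HT}(\cF_{X'},y)\}.
\]
So, by Lemma~\ref{lem:window}, the parameter $\theta$ that Lemma~\ref{lem:finish} associates with $\cG$ satisfies $\E\theta\le19m^{-7}$. Applying Lemma~\ref{lem:finish} to $\cG$ and $X''$, conditionally on $X'$, we obtain
\[
\E\,\tau(\cF_X)\le\E|Y|+\E\,\tau(\cG_{X''})\le\nu+(7+38)\nu=46\nu .\qedhere
\]
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:main}}

In this section $k$ exceeds a suitable absolute constant, and $n>k+1$ is arbitrary. The following proposition turns set systems with large transversal number into graphs with large $\gamma_c-\gamma$.

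\begin{proposition}\label{prop:transfer}
Let $\cF=(B_1,\ldots,B_N)$ be a set system on $\Omega$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $|\Omega|\le\nu k^{1/2}$;
\item $1\le N\le\frac{\log k}{20\lambda}$;
\item $|B_u|\ge(1+k^{-1/4})\frac{|\Omega|}{\nu}$ for every $u\in[N]$.
\end{enumerate}
Then $M(n,k)\ge\tau(\cF)-\nu-1$.
\end{proposition}

We prove it in the next three subsections. Since $M(n,k)\ge0$ and $\tau(\cF)\le N$, we may assume that $N\ge2$.

\subsection{Parameters}

Let $r=\lceil k^{1/2}\rceil$ and $a=n-N(r+1)$. By (ii) and \eqref{eq:lambda}, $N\le\frac{\nu\log k}{20}$. Hence $N(r+3)\le nk^{-1/3}$, that is,
\begin{equation}\label{eq:a}
a-2N\ge(1-k^{-1/3})n .
\end{equation}
Condition (iii) forces $\nu\ge1+k^{-1/4}$, so $1-\frac1\nu\ge\frac12k^{-1/4}\ge2k^{-1/3}$. Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:miss}
1-\frac{k}{a-2N}\ge1-\frac{1+2k^{-1/3}}{\nu}\ge\Bigl(1-\frac1\nu\Bigr)^2=e^{-2\lambda}.
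\end{equation}

Take a set $A$ of $a$ vertices and a map $\omega:A\to\Omega$ whose fibers all have size at least $\lfloor a/|\Omega|\rfloor$. Put $A_u=\omega^{-1}(B_u)$. By (i), (iii) and \eqref{eq:a},
\begin{equation}\label{eq:Au}
|A_u|\ge\frac{|B_u|}{|\Omega|}\,(a-|\Omega|)\ge(1+k^{-1/4})(1-k^{-1/3}-k^{-1/2})(k+1)\ge k+1 .
\end{equation}

\subsection{Building the graph}

Make $A$ a clique. For each $u\in[N]$, add a star with center $c_u$ and $r$ leaves, and denote its vertex set by $C_u$. Join $c_u$ to all vertices of $A_u$, and join each leaf to exactly $k$ vertices of $A$. There are no further edges. By \eqref{eq:Au}, the resulting graph $G$ is connected, has order $n$ and satisfies $\delta(G)\ge k$. The centers and one vertex of $A$ form a dominating set, so
\begin{equation}\label{eq:gamma}
\gamma(G)\le N+1 .
\end{equation}

It remains to specify the neighbors of the leaves. Say that $X\subseteq A$ \emph{covers} $C_u$ if every leaf of $C_u$ has a neighbor in $X$.

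\begin{lemma}\label{lem:leaves}
The neighbors of the leaves can be chosen so that every $X\subseteq A$ with $|X|\le2N$ covers fewer than $\nu$ stars.
\end{lemma}

\begin{proof}
Give the leaves independent uniformly random $k$-subsets of $A$. Fix $X\subseteq A$ with $|X|\le2N$. By \eqref{eq:miss} and (ii), a given leaf has no neighbor in $X$ with probability
\[
\prod_{i=0}^{|X|-1}\Bigl(1-\frac{k}{a-i}\Bigr)\ge e^{-4\lambda N}\ge k^{-1/5}.
\]
So $X$ covers a given star with probability at most $\exp(-rk^{-1/5})\le\exp(-k^{3/10})$. These events are independent for different stars. Hence $X$ covers at least $\nu$ stars with probability at most $2^N\exp(-\nu k^{3/10})$.

Since $2N\le\nu\log k\le n$, the number of choices for $X$ is at most
\[
\Bigl(\frac{en}{\nu\log k}\Bigr)^{\nu\log k}\le\exp\bigl(\nu(\log k)^2\bigr).
\]
The total failure probability is at most $\exp\bigl(\nu((\log k)^2+\log k-k^{3/10})\bigr)<1$.
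\end{proof}

We fix such a choice.

\subsection{Estimating the connected domination number}

\begin{lemma}\label{lem:count}
Every connected dominating set $S$ of $G$ satisfies $|S|\ge N+\tau(\cF)-\nu$.
\end{lemma}

\begin{proof}
Let $X=S\cap A$. If $|X|>2N$, we are done because $\tau(\cF)\le N$. Assume that $|X|\le2N$. Put $\epsilon_u=1$ if $X\cap A_u=\emptyset$, and $\epsilon_u=0$ otherwise. We can extend $\omega(X)$ to a transversal of $\cF$ by adding one element for each $u$ with $\epsilon_u=1$. Thus
\[
|X|+\sum_{u=1}^N\epsilon_u\ge\tau(\cF).
\]

Since $c_u$ is dominated, we always have $|S\cap C_u|\ge\epsilon_u$. Suppose that $X$ does not cover $C_u$, and let $z$ be a leaf of $C_u$ with no neighbor in $X$. Then $S$ contains $z$ or $c_u$. It also contains a vertex outside $C_u$, since it dominates the other centers. As $G[S]$ is connected, every vertex of $S$ therefore has a neighbor in $S$. The only possible such neighbor of $z$ is $c_u$, so $c_u\in S$ in either case. If $\epsilon_u=1$, then the neighbor of $c_u$ in $S$ must be a leaf of $C_u$. Hence $|S\cap C_u|\ge1+\epsilon_u$.

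By Lemma~\ref{lem:leaves}, this stronger inequality holds for all but fewer than $\nu$ indices $u$. Consequently,
\[
|S|\ge|X|+\sum_{u=1}^N\epsilon_u+N-\nu\ge\tau(\cF)+N-\nu .\qedhere
\]
\end{proof}

Lemma~\ref{lem:count} and \eqref{eq:gamma} prove Proposition~\ref{prop:transfer}.

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let
\[
x=\frac{L-\log L-\log\log L-10}{\lambda},\qquad t=\lfloor x\rfloor-1 .
\]
Since $\frac{10}{\lambda}+2\le12\nu$, it is enough to prove that $M(n,k)\ge x-2-\nu$. This is trivial if $x<2$. We may thus assume that $t\ge1$, and hence that $\alpha:=e^\lambda\le\log(k+1)$. Put
\[
v=\lceil\nu\alpha L^2\rceil,\qquad
b=\Bigl\lceil(1+k^{-1/4})\frac v\nu\Bigr\rceil,\qquad
N=\Bigl\lfloor\frac{\log k}{20\lambda}\Bigr\rfloor\ge\frac{e^L}{50\lambda}.
\]
We have $t\le\frac L\lambda\le\nu L$. So each of $k^{-1/4}$, $\frac\nu v$ and $\frac tv$ is at most $\epsilon:=\frac1{\alpha L}$, and
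\[
1-\frac{b}{v-t}\ge1-\frac{1+2\epsilon}{\nu(1-\epsilon)}\ge1-\frac{1+4\epsilon}{\nu}
=e^{-\lambda}\Bigl(1-\frac4{\nu L}\Bigr)>0 .
\]

Let $\cF$ consist of $N$ independent uniformly random $b$-subsets of $[v]$. It satisfies conditions (i)--(iii) of Proposition~\ref{prop:transfer}. A fixed $t$-set is disjoint from a given member with probability at least
\[
\Bigl(1-\frac b{v-t}\Bigr)^t\ge e^{-\lambda t}\Bigl(1-\frac4{\nu L}\Bigr)^{\nu L}\ge e^{-\lambda t-5}.
\]
It is therefore a transversal with probability at most $\exp(-Ne^{-\lambda t-5})$. Since $t\le x-1$,
\[
Ne^{-\lambda t-5}\ge\frac{e^5}{50}\cdot\frac{\alpha L\log L}{\lambda}>\frac{2\alpha L\log L}{\lambda}.
\]
On the other hand, $\nu\lambda<1+\lambda\le\alpha$ by \eqref{eq:lambda}. As $t\le\frac L\lambda\le v$, we get
\[
\log\binom vt\le\frac L\lambda\log\frac{ev\lambda}{L}\le\frac L\lambda\log(2e\alpha^2L)
\le\frac{2(1+\lambda)L\log L}{\lambda}\le\frac{2\alpha L\log L}{\lambda}.
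\]
By the union bound, some outcome has $\tau(\cF)\ge t+1$. Proposition~\ref{prop:transfer} now gives $M(n,k)\ge t-\nu\ge x-2-\nu$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:integer} and Corollaries~\ref{cor:ranges} and~\ref{cor:classical}}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Here $q\ge2$, $\lambda=\log q$ and $\nu=\frac q{q-1}\le2$. Theorem~\ref{thm:main} gives $M(n,k)\le\frac L\lambda+8$.

For the lower bound, let $d$ be the largest integer with $q^d\le\frac{\log k}{20\lambda}$. For large $k$,
\[
d\ge\frac L\lambda-\frac{3.1+\log\lambda}{\lambda}-1\ge\frac L\lambda-5,
\]
because $\frac{3.1+\log\lambda}{\lambda}$ is decreasing for $\lambda\ge\log2$ and is less than $4$ at $\log 2$. It suffices to show that $M(n,k)\ge d-3$, so assume that $d\ge1$.

Let $\Omega=\mathbb Z_q^d\setminus\{0\}$. Call $z\in\mathbb Z_q^d$ primitive if it is the reduction of an integer vector whose entries have greatest common divisor $1$. For each primitive $z$, let
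\[
B_z=\{y\in\Omega:z\cdot y\ne0\},
\]
and let $\cF$ be the system of these sets. The homomorphism $y\mapsto z\cdot y$ maps $\mathbb Z_q^d$ onto $\mathbb Z_q$. Since $q^d\le\log k$, it follows that
\[
|B_z|=\frac{q^d}{\nu}\ge(1+q^{-d})\frac{|\Omega|}{\nu}\ge(1+k^{-1/4})\frac{|\Omega|}{\nu}.
\]
Both $|\Omega|$ and $|\cF|$ are at most $q^d$, so Proposition~\ref{prop:transfer} applies.

Given at most $d-1$ elements of $\Omega$, lift them to $\mathbb Z^d$. Some nonzero rational vector is orthogonal to all the lifts, and we may scale it to an integer vector with greatest common divisor $1$. If $z$ is its reduction, then $B_z$ contains none of the given elements. Thus $\tau(\cF)\ge d$, and $M(n,k)\ge d-\nu-1\ge d-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ranges}]
By \eqref{eq:lambda}, $\nu<1+\frac1\lambda$. Theorem~\ref{thm:main} therefore gives
\[
\Bigl|M(n,k)-\frac L\lambda\Bigr|\le\frac{\log L+\log\log L+13}{\lambda}+13,
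\]
which proves (i).

The left inequality in (ii) is the second upper bound in Theorem~\ref{thm:main}. If $\nu\ge L$, then \eqref{eq:lambda} gives $\frac1\lambda>\nu(1-\frac1L)$, so the lower bound in Theorem~\ref{thm:main} is at least $\nu(L-\log L-\log\log L-14)$. This is the right inequality. Moreover, $\frac L\lambda>\nu(L-1)$, whence
\[
\frac L\lambda-M(n,k)>\nu\Bigl(\frac{\log\log L}{20}-1\Bigr),
\]
and the right side is not $O(\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
For (i), apply Proposition~\ref{prop:few-components} with $U=V(G)$ and $D=k+1$. The set $W$ is dominating, so Lemma~\ref{lem:connect} gives
\[
\gamma_c(G)\le|W|+2\comp(W)\le\frac n{k+1}\Bigl(\log(k+1)-\frac1{18}\log\log\log(k+1)+140\Bigr).
\]
This implies (i) for large $k$.

For (ii), assume that $\cF$ is nonempty, and write $\tau^*=\tau^*(\cF)$. Take a rational optimal fractional transversal $z$ and a positive integer $b$ such that every $bz(y)$ is an integer. Summing the weights of all members shows that $|\cF|\le\Delta\tau^*$. Replace each element $y$ by $bz(y)$ copies, obtaining a ground set of size $b\tau^*$. Every member now has at least $b$ elements; keep exactly $b$ of them. A transversal of the new system projects to a transversal of $\cF$. Theorem~\ref{thm:sample} applies to the new system with $\nu=\tau^*$ and $D=\Delta$. Since $\E|X|\le\nu s$, it gives
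\[
\tau(\cF)\le\Bigl(\log\Delta-\frac1{18}\log\log\log\Delta+46\Bigr)\tau^*,
\]
which implies (ii) for large $\Delta$.
\end{proof}

\end{document}
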